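\documentclass[journal,onecolumn,letterpaper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\rem}{\medskip\noindent\textbf{\underline{Remark:}} }
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Short Proof of False Isolation Control\\ for the Adaptive Matrix CuSum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the main results of Warner and Fellouris on sequential change diagnosis: the bound on the conditional probability of false isolation, and the asymptotic optimality of the Adaptive Matrix CuSum. The bound is derived from a union bound and Ville's inequality. Its remainder term and a non-degeneracy condition are removed, and one of its hypotheses is corrected. The accompanying delay bound is obtained without additional moment conditions. A drift inequality, which is preserved by conditioning on the absence of a false alarm, replaces the renewal-theoretic part of the original analysis. It also shows that false isolations are controlled uniformly over all change-points, as Warner and Fellouris conjectured.
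\end{abstract}

\section{Introduction}

Sequential change diagnosis asks for two decisions about a stream of observations: when to announce that its distribution has changed, and which of finitely many candidates to name as the new distribution. With one candidate, the classical solution is the CuSum of Page \cite{page}, whose worst-case delay was shown to be asymptotically minimal by Lorden \cite{lorden}. For several candidates, extensions include the Generalized CuSum \cite{nik95}, its window-limited version \cite{lai00}, the Vector CuSum \cite{nik00} and the Matrix CuSum \cite{oskiper}. The difficulty specific to diagnosis is that observations from before the change can build up evidence for a wrong candidate.

Warner and Fellouris \cite{wf} addressed this by resetting the statistics of the Matrix CuSum at data-dependent times, which yields the Adaptive Matrix CuSum. Their central result \cite[Theorem 7]{wf} bounds the conditional probability of false isolation for a family of procedures, at every change-point where a certain conditional tail bound holds. Together with a delay bound \cite[Theorem 4]{wf}, it gives the asymptotic optimality of the Adaptive Matrix CuSum relative to these change-points \cite[Theorem 9]{wf}. They proved the unconditional version of the tail bound \cite[Theorem 6]{wf}, and conjectured that the conditional version holds at all change-points. In later work \cite{wf2} they verified an analogous condition for another procedure, the min-CuSum, in the case of independent channels with a single fault. (Our numbering and quotations of \cite{wf} follow its arXiv version.)

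The proof of the false isolation bound in \cite{wf} follows Nikiforov \cite{nik00}. It writes a probability as a ratio of expected run lengths, and estimates these by an overshoot-corrected formula for a CuSum with a head start. The ratio requires a non-degeneracy condition, which needs a proof of its own. The delay bound relies on moments of last exit times, and the tail bound on moments of the age of a renewal process. We are not aware of a shorter treatment.

The first aim of this paper is to prove these four results with no tools beyond Ville's inequality, the strong law of large numbers and, as in \cite{wf}, Lorden's lower bound on the delay. The main observation is that a false isolation requires a one-sided likelihood ratio test to err, and that this test must have been started before the correct alarm. It is therefore enough to count the tests. One hypothesis of \cite[Theorem 7]{wf} is too weak as printed. We replace it by the inequality that the original proof uses, which holds for all three procedures to which the theorem is applied there, and we show by an example that a correction is necessary.

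The second aim is to prove the conjecture. Our argument for the unconditional tail bound does so with one additional step, and the optimality theorem then holds with no restriction on the change-point.

The techniques have well-known sources. Viewing the CuSum as a collection of one-sided tests is due to Lorden \cite{lorden}. Bounding the probability of a crossing before a random horizon by the mean of that horizon is, in the absence of a head start, the optional-horizon inequality of Ramdas \cite{ramdas} for the e-detectors of \cite{shin}. The blocking argument for the delay is that of Lai \cite{lai98}. Drift inequalities are standard for Markov chains \cite{mt}, including chains conditioned on survival \cite{cv}. Our contribution is the application of these ideas to false isolation, and the choice of a Lyapunov function that is large at every alarm.

Section \ref{sec:problem} states the problem and Section \ref{sec:proc} describes the procedures. Section \ref{sec:analysis} contains the results and Section \ref{sec:conc} concludes. The four theorems are proved in Appendices A--D, and Appendix E contains the example.

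As for notation, $\bN=\{1,2,\ldots\}$, $\bN_0=\bN\cup\{0\}$, $[K]=\{1,\ldots,K\}$, $x^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. We write $x\sim y$ when $x/y\to1$. Statements conditional on a null event are regarded as vacuous.

\section{Problem Statement}\label{sec:problem}

Let $f,g_1,\ldots,g_K$, where $K\ge2$, be densities with respect to a $\sigma$-finite measure $\lambda$. The observations $X_1,X_2,\ldots$ are independent and generate the filtration $(\cF_n)$, with $\cF_0$ trivial. Under $\Pro_\infty$ they all have density $f$. Under $\Pro_{\nu,j}$, where $\nu\in\bN_0$ and $j\in[K]$, the first $\nu$ have density $f$ and the others have density $g_j$. We abbreviate $\Pro_{0,j}$ to $\Pro_j$.

A diagnosis procedure is a stopping time $T\ge 1$ together with an $\cF_T$-measurable decision $D\in[K]$. For $\alpha,\beta\in(0,1)$ and $N\subseteq\bN_0$, the class $\cC(\alpha)$ consists of the procedures with $\Exp_\infty[T]\ge1/\alpha$. The class $\cC(\alpha,\beta,N)$ consists of those that, in addition, satisfy
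\[
\Pro_{\nu,j}(D\ne j\mid T>\nu)\le\beta\qquad\text{for all } j\in[K],\ \nu\in N.
\]
The objective is to minimize over this class, asymptotically and for all $j$ at once, Lorden's delay
\[
\cJ_j[T]\equiv\sup_{\nu\in\bN_0}\esssup\,\Exp_{\nu,j}[(T-\nu)^+\mid\cF_\nu].
\]

\subsection{Assumptions}

For $i\ne j$ and $0\le t\le n$, set
\[
\ell_i(n)\equiv\log\frac{g_i(X_n)}{f(X_n)},\quad
\ell_{ij}(n)\equiv\log\frac{g_i(X_n)}{g_j(X_n)},\quad
Z_i(n,t)\equiv\sum_{u=t+1}^n\ell_i(u),\quad
Z_{ij}(n,t)\equiv\sum_{u=t+1}^n\ell_{ij}(u),
\]
with $\ell_{ij}(n)=0$ when both densities vanish. As in \cite{wf}, the Kullback--Leibler numbers $I_i\equiv\Exp_i[\ell_i(1)]$ and $I_{ij}\equiv\Exp_i[\ell_{ij}(1)]$ are always assumed positive and finite, and $I_i^*\equiv\min_{j\ne i}I_{ij}$. Where indicated, we also use the following consequence of the cumulant assumption of \cite{wf}:
\begin{equation}\label{mgf}
\text{there is an } s>0 \text{ such that } \Exp_\infty\big[e^{s\ell_{ij}(1)}\big]<\infty \text{ for all } i\ne j.
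\end{equation}

\subsection{Two classical inequalities}

Ville's inequality \cite{ville} says that a non-negative supermartingale started at $1$ reaches a level $a>0$ with probability at most $1/a$. We apply it to likelihood ratios: for $t\ge\nu$ and any $\cF_t$-measurable $y$,
\begin{equation}\label{ville}
\Pro_{\nu,j}\big(Z_{ij}(n,t)\ge y\text{ for some }n\ge t\mid\cF_t\big)\le1\wedge e^{-y}.
\end{equation}
The same bound holds for $Z_i$ under $\Pro_\infty$, for every $t\geq0$.

Lorden's lower bound \cite[Theorem 3]{lorden} says that, as $\alpha\to0$,
\begin{equation}\label{lower}
\inf_{(T,D)\in\cC(\alpha)}\cJ_j[T]\ge(1+o(1))\,|\log\alpha|/I_j .
\end{equation}

\section{Diagnosis Procedures}\label{sec:proc}

\subsection{The general family}

The CuSum statistics start at $0$ and evolve as
\[
Y_i(n)=(Y_i(n-1)+\ell_i(n))^+,\qquad Y_{ij}(n)=(Y_{ij}(n-1)+\ell_{ij}(n))^+ .
\]
In particular, $Y_i(n)=\max_{0\le t\le n}Z_i(n,t)$. Given adapted statistics $W_{ij}$, $i\ne j$, and thresholds $b,h>0$, define
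\[
\tau_i\equiv\inf\Big\{n\in\bN: Y_i(n)\ge b\ \text{ and }\ \min_{j\ne i}W_{ij}(n)\ge h\Big\},\qquad
\tau\equiv\min_{i\in[K]}\tau_i,
\]
and let $\widehat\tau$ be an index at which the minimum is attained. We write $\tau(b,h)$ and $\widehat\tau(b,h)$ when the thresholds need to be shown. The choice $W_{ij}=Y_{ij}$ gives the Matrix CuSum, and $W_{ij}=Y_i-Y_j$ gives the Vector CuSum.

\subsection{The Adaptive Matrix CuSum}

The procedure of \cite{wf} takes $W_{ij}=Y'_{ij}$, where $Y'_{ij}(0)=0$ and
\begin{equation}\label{rec}
Y'_{ij}(n)=\big(Y'_{ij}(n-1)+\ell_{ij}(n)\big)^+\,\ind(Y_i(n)>0).
\end{equation}
Thus the evidence for $g_i$ against $g_j$ is erased whenever there is no evidence for $g_i$ against $f$.

\section{Performance Analysis}\label{sec:analysis}

We bound in turn the delay, the false alarm rate and the probability of false isolation, and then combine the bounds. The proofs of the first three theorems are independent of one another.

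\subsection{Delay analysis}

The first result is \cite[Theorem 4]{wf} without its moment conditions.

\begin{theorem}\label{th:delay}
Let $W_{ij}=Y'_{ij}$ for all $i\ne j$. For each $\delta>0$ there is a constant $C_\delta$ such that, for all $j\in[K]$, $\nu\in\bN_0$ and $b,h>0$,
\[
\Exp_{\nu,j}\big[(\tau_j-\nu)^+\mid\cF_\nu\big]\le(1+\delta)\max\{b/I_j,\;h/I_j^*\}+C_\delta .
\]
In particular, the right-hand side bounds both $\cJ_j[\tau]$ and $\Exp_{\nu,j}[\tau_j-\nu\mid\tau>\nu]$.
\end{theorem}

\begin{IEEEproof} Appendix A. \end{IEEEproof}

\subsection{False alarm control}

The next bound is classical. We include its proof because it is the model for our treatment of false isolation.

\begin{lemma}\label{lem:arl}
For any choice of the $W_{ij}$ we have $\Exp_\infty[\tau]\ge e^b/K$. Hence $(\tau,\widehat\tau)\in\cC(\alpha)$ when $b$ equals $b_\alpha\equiv|\log\alpha|+\log K$.
\end{lemma}

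\begin{IEEEproof}
We may assume that $\tau<\infty$ almost surely. Then $Z_i(\tau,t)\ge b$ for some $i$ and some $t<\tau$. Since $\{\tau>t\}\in\cF_t$, a union bound and Ville's inequality give $1\le K\sum_{t\ge0}\Pro_\infty(\tau>t)\,e^{-b}=Ke^{-b}\,\Exp_\infty[\tau]$.
\end{IEEEproof}

We next show that the statistics $Y'_{ij}$ stay small before the change, with or without conditioning on the absence of a false alarm. Part (i) is \cite[Theorem 6]{wf}, and part (ii) is the conjecture in \cite[Section VI-C]{wf}.

\begin{theorem}\label{th:tail}
Let $W_{ij}=Y'_{ij}$ for all $i\ne j$ and assume \eqref{mgf}. There are $\theta\in(0,1/2]$ and $M\geq 1$, depending only on the densities, such that for all $i\ne j$, $n\in\bN_0$ and $b,h>0$:
\begin{enumerate}
\item[(i)] $\Pro_\infty(W_{ij}(n)\ge x)\le Me^{-\theta x}$ for all $x\ge0$;
\item[(ii)] $\Pro_\infty(W_{ij}(n)\ge x\mid\tau>n)\le Me^{-\theta x}$ for all $x\in(0,h]$.
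\end{enumerate}
The same conclusions hold for the Vector CuSum, with $\theta=1/2$ and without \eqref{mgf}.
\end{theorem}

\begin{IEEEproof} Appendix B. \end{IEEEproof}

\subsection{False isolation control}

Following \cite{wf}, let $W^\nu_{ij}$ be the CuSum that takes over from $W_{ij}$ at the change-point:
\[
W^\nu_{ij}(\nu)=W_{ij}(\nu),\qquad W^\nu_{ij}(n)=\big(W^\nu_{ij}(n-1)+\ell_{ij}(n)\big)^+,\quad n>\nu.
\]
We require that, $\Pro_{\nu,j}$-almost surely,
\begin{equation}\label{dom}
W_{ij}(n)\le W^\nu_{ij}(n)\qquad\text{for all }n>\nu.
\end{equation}
By induction, this holds whenever $W_{ij}(n)\le(W_{ij}(n-1)+\ell_{ij}(n))^+$ for $n>\nu$. The latter is immediate for the Matrix CuSum and the Adaptive Matrix CuSum. For the Vector CuSum it follows from $x^+-y^+\le(x-y)^+$.

\begin{theorem}\label{th:main}
Fix $b,h>0$, $\nu\in\bN_0$ and $i\ne j$. Suppose that \eqref{dom} holds and that, for some $C>0$ and $c\in(0,1)$,
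\begin{equation}\label{tail}
\Pro_\infty(W_{ij}(\nu)\ge x\mid\tau>\nu)\le Ce^{-cx}\qquad\text{for all }x\in(0,h].
\end{equation}
Then
\begin{equation}\label{main}
\Pro_{\nu,j}(\widehat\tau=i\mid\tau>\nu)\le e^{-h}\,\Exp_{\nu,j}[\tau_j-\nu\mid\tau>\nu]+\frac{C}{1-c}\,e^{-ch}.
\end{equation}
\end{theorem}

\begin{IEEEproof} Appendix C. \end{IEEEproof}

\rem In \cite[Theorem 7]{wf} the last term of \eqref{main} is multiplied by $1+\phi(h)$, where $\phi$ is positive and vanishes at infinity. It is also assumed there that $h\ge1$ and that, with positive conditional probability, $\tau_j$ occurs before $W^\nu_{ij}$ reaches $h$. None of this is needed here.

\rem The printed statement in \cite{wf} assumes $W_{ij}\le Y_{ij}$ in place of \eqref{dom}, and its proof begins by inferring \eqref{dom}. That inference is not valid for arbitrary statistics, and Appendix E shows that the conclusion can then fail. If only $W_{ij}\le Y_{ij}$ is known, our proof gives \eqref{main} provided that \eqref{tail} is imposed on $Y_{ij}(\nu)$.

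\subsection{Asymptotic optimality}

\begin{theorem}\label{th:opt}
Let $W_{ij}=Y'_{ij}$ for all $i\ne j$, assume \eqref{mgf}, and let $\theta$ be as in Theorem \ref{th:tail}. There is a constant $B>1$, depending only on the densities, such that the following hold with
\[
h_\beta\equiv\theta^{-1}\log(B/\beta),\qquad h_{\alpha,\beta}\equiv\max\{h_\beta,\;2\log b_\alpha\}.
\]
\begin{enumerate}
\item[(i)] For all $\alpha,\beta\in(0,1)$ and $h\ge h_{\alpha,\beta}$, we have $(\tau(b_\alpha,h),\widehat\tau(b_\alpha,h))\in\cC(\alpha,\beta,\bN_0)$.
\item[(ii)] For every $j\in[K]$ and every $N\subseteq\bN_0$,
\[
\cJ_j[\tau(b_\alpha,h_{\alpha,\beta})]\sim\frac{|\log\alpha|}{I_j}\sim\inf_{(T,D)\in\cC(\alpha,\beta,N)}\cJ_j[T]
\]
as $\alpha\to0$, provided that $\limsup|\log\beta|/|\log\alpha|\le\theta\min_k I_k^*/I_k$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof} Appendix D. \end{IEEEproof}

\rem Part (i) contains the corollary to \cite[Theorem 7]{wf}. The regime of \cite[Theorem 9]{wf} is $\alpha,\beta\to0$ with $|\log\beta|/|\log\alpha|\to0$ and $\beta|\log\alpha|\to0$, and its threshold depends on $\beta$ alone. In that regime $\beta b_\alpha\le1$ eventually, so that $h_\beta\ge2|\log\beta|\ge2\log b_\alpha$ and $h_{\alpha,\beta}=h_\beta$. Theorem \ref{th:opt} therefore contains that result as well, for any set of change-points.

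\section{Conclusion}\label{sec:conc}

We have derived the guarantees of the Adaptive Matrix CuSum from a blocking argument, a drift inequality and a union bound, and they now apply at every change-point. We have not tried to optimize the exponent $\theta$. Finding its best value would widen the range of $\beta$ in Theorem \ref{th:opt}(ii). Optimality outside that range is not addressed here.

\appendices

\section{}

\begin{IEEEproof}[Proof of Theorem \ref{th:delay}]
Under $\Pro_j$ we have $Y_j(m)\ge Z_j(m,0)\to\infty$, so $Y_j$ has a last zero $R<\infty$ almost surely. No reset occurs after $R$, hence $Y'_{jk}(m)\ge Z_{jk}(m,R)$ for $m\ge R$. By the strong law, $\liminf Y_j(m)/m\ge I_j$ and $\liminf Y'_{jk}(m)/m\ge I_{jk}$ for all $k\neq j$. With $\gamma\equiv\sqrt{1+\delta}$, there is thus an $m_0$ such that
\[
\Pro_j\Big(Y_j(m)\ge mI_j/\gamma,\ \ \min_{k\ne j}Y'_{jk}(m)\ge mI_j^*/\gamma\Big)\ge1/\gamma\qquad\text{for all }m\ge m_0.
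\]

Take $m=m_0+\lceil\gamma\max\{b/I_j,h/I_j^*\}\rceil$ and cut the observations after $\nu$ into blocks of length $m$. Call a block good if the statistics computed from that block alone, starting from $0$, satisfy $Y_j\ge b$ and $\min_{k\neq j} Y'_{jk}\ge h$ at its end. The blocks are independent of each other and of $\cF_\nu$, and each is good with probability at least $1/\gamma$. The recursions for $Y_j$ and $Y'_{jk}$ are non-decreasing in the previous values, which are non-negative. So $\tau_j$ occurs no later than the end of the first good block, and
\[
\Exp_{\nu,j}\big[(\tau_j-\nu)^+\mid\cF_\nu\big]\le\gamma m\le(1+\delta)\max\{b/I_j,h/I_j^*\}+\gamma(m_0+1).
\]
\end{IEEEproof}

\section{}

\begin{IEEEproof}[Proof of Theorem \ref{th:tail}]
Since $g_i\ne f$, we have $\Exp_\infty[e^{\ell_i(1)/2}]=\int\sqrt{fg_i}\,d\lambda<1$. For $\theta\le s/2$, the variable $e^{\ell_i(1)/2+\theta\ell_{ij}(1)^+}$ is at most $e^{\ell_i(1)}+e^{s\ell_{ij}(1)^+}$, which is integrable by \eqref{mgf}. By dominated convergence we can fix $\theta\in(0,1/2]$ so small that
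\[
\rho\equiv\max_{i\ne j}\Exp_\infty\big[e^{\ell_i(1)/2+\theta\ell_{ij}(1)^+}\big]<1.
\]
Define
\[
V_{ij}(n)\equiv e^{Y_i(n)/2+\theta Y'_{ij}(n)},\qquad V(n)\equiv\sum_{i\ne j}V_{ij}(n),\qquad M\equiv\frac{K(K-1)}{1-\rho}.
\]
If $Y_i(n)=0$, then $V_{ij}(n)=1$ by \eqref{rec}. Otherwise $V_{ij}(n)\le V_{ij}(n-1)\,e^{\ell_i(n)/2+\theta\ell_{ij}(n)^+}$. Hence $\Exp_\infty[V_{ij}(n)\mid\cF_{n-1}]\le1+\rho V_{ij}(n-1)$, and summing over the pairs gives
\begin{equation}\label{drift}
\Exp_\infty[V(n)-M\mid\cF_{n-1}]\le\rho\,(V(n-1)-M),\qquad V(0)\le M.
\end{equation}
By induction, $\Exp_\infty[V(n)]\le M$. Since $V(n)\ge e^{\theta W_{ij}(n)}$, Markov's inequality proves (i).

Claim (ii) is trivial if $e^{\theta h}\le M$, so suppose that $e^{\theta h}>M$. On $\{\tau=n\}$ some $W_{ij}(n)$ is at least $h$, and thus $V(n)>M$. Consequently,
\begin{equation}\label{killed}
\Exp_\infty\big[(V(n)-M)\ind(\tau>n)\big]
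\le\Exp_\infty\big[(V(n)-M)\ind(\tau>n-1)\big]
\le\rho\,\Exp_\infty\big[(V(n-1)-M)\ind(\tau>n-1)\big],
\end{equation}
where the second inequality is \eqref{drift}. By induction, all three terms are non-positive. Thus $\Exp_\infty[V(n)\mid\tau>n]\le M$, and Markov's inequality proves (ii).

For the Vector CuSum, take $V(n)=\sum_ie^{Y_i(n)/2}$, $\theta=1/2$, $\rho=\max_i\int\sqrt{fg_i}\,d\lambda$ and $M=K/(1-\rho)$. Then \eqref{drift} and $V(n)\ge e^{\theta W_{ij}(n)}$ hold again, and nothing else was used.
\end{IEEEproof}

\rem When $e^{\theta h}>M$, the middle term of \eqref{killed} also gives $\Pro_\infty(\tau=n\mid\tau>n-1)\le Me^{-\theta h}<1$. So none of the events $\{\tau>n\}$ is null. This applies, in particular, to the thresholds of Theorem \ref{th:opt}.

\section{}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Write $\Pro$ and $\Exp$ for $\Pro_{\nu,j}$ and $\Exp_{\nu,j}$ conditioned on $\{\tau>\nu\}$, and set $w\equiv W_{ij}(\nu)$. The conditioning event lies in $\cF_\nu$, on which $\Pro_{\nu,j}$ and $\Pro_\infty$ agree. Hence \eqref{ville} and \eqref{tail} both hold under $\Pro$. We may assume that $\Exp[\tau_j]<\infty$.

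Solving the recursion for $W^\nu_{ij}$ gives, for $n>\nu$,
\[
W^\nu_{ij}(n)=\max\Big\{w+Z_{ij}(n,\nu),\ \max_{\nu<t\le n}Z_{ij}(n,t)\Big\}.
\]
If $\widehat\tau=i$, then $\nu<\tau\le\tau_j$ and, by \eqref{dom}, $W^\nu_{ij}(\tau)\ge h>0$. So either $Z_{ij}(\tau,\nu)\ge h-w$, or $Z_{ij}(\tau,t)\ge h$ for some $t$ with $\nu<t<\tau_j$. Since $\{\tau_j>t\}\in\cF_t$, a union bound and \eqref{ville} give
\begin{align*}
\Pro(\widehat\tau=i)&\le\Exp\big[1\wedge e^{w-h}\big]+e^{-h}\sum_{t>\nu}\Pro(\tau_j>t)\\
&=\Exp\big[1\wedge e^{w-h}\big]-e^{-h}+e^{-h}\,\Exp[\tau_j-\nu].
\end{align*}
Finally, $(1\wedge e^{w-h})-e^{-h}\le\int_0^he^{x-h}\,\ind(w\ge x)\,dx$. By \eqref{tail}, the expectation of this integral is at most
\[
\int_0^he^{x-h}\,Ce^{-cx}\,dx\le\frac{C}{1-c}\,e^{-ch}.
\]
\end{IEEEproof}

\section{}

\begin{IEEEproof}[Proof of Theorem \ref{th:opt}]
(i) By Theorem \ref{th:delay} there is a constant $A$ such that $\Exp_{\nu,j}[\tau_j-\nu\mid\tau>\nu]\le A(1+b+h)$ for all $\nu,j,b,h$. By Theorem \ref{th:tail}(ii), condition \eqref{tail} holds for every $\nu$, with $C=M$ and $c=\theta\le1/2$. Take $b=b_\alpha$ and $h\ge h_{\alpha,\beta}$. Then $b\le e^{h/2}$, so $1+b+h\le3e^{h/2}$. Summing \eqref{main} over $i\ne j$ gives
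\[
\Pro_{\nu,j}(\widehat\tau\ne j\mid\tau>\nu)\le(K-1)\big(3Ae^{-h/2}+2Me^{-\theta h}\big)\le Be^{-\theta h}\le\beta,
\]
where $B\equiv(K-1)(3A+2M)$. The false alarm constraint holds by Lemma \ref{lem:arl}.

(ii) We have $b_\alpha\sim|\log\alpha|$, and the condition on $\beta$ gives $h_{\alpha,\beta}/I_j^*\le(1+o(1))|\log\alpha|/I_j$. Since $\delta$ in Theorem \ref{th:delay} is arbitrary, $\cJ_j[\tau(b_\alpha,h_{\alpha,\beta})]\le(1+o(1))|\log\alpha|/I_j$. By (i), the procedure belongs to $\cC(\alpha,\beta,N)\subseteq\cC(\alpha)$, so \eqref{lower} supplies the matching lower bound.
\end{IEEEproof}

\section{}

This appendix, which is not used in any proof, shows that $W_{ij}\le Y_{ij}$ cannot replace \eqref{dom}. Let $f,g_1,g_2$ be exponential densities with rates $1,2,5$, so that
\[
\ell_1(n)=\log2-X_n,\qquad\ell_2(n)=\log5-4X_n,\qquad\ell_{12}(n)=-\ell_{21}(n)=3X_n-\log(5/2).
\]
Take $\nu=1$, $i=1$, $j=2$, $b=1/2$ and $h\ge2$, and let
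\[
W_{21}=Y_{21},\qquad W_{12}(n)=Y_{12}(n)\,\ind(n\ge2).
\]
Since $\ell_{21}<1$, we have $\tau>1$ and $\tau_2>2$. Since $W_{12}(1)=0$, condition \eqref{tail} holds with $C=1$ and $c=1/2$. The non-degeneracy condition of \cite{wf} holds too: along a run of post-change observations below $0.1$, the statistic $W^\nu_{12}$ stays at $0$ while $Y_2$ and $Y_{21}$ grow linearly.

As $Y_{21}\ge Y'_{21}$, Theorem \ref{th:delay} gives $\Exp_{1,2}[\tau_2]=O(h)$. The asserted bound is therefore $O(e^{-h/2})$ as $h\to\infty$, with or without the factor $1+\phi(h)$. However, if $X_1\ge(h+2)/3$ and $X_2\le0.1$, then $Y_1(2)\ge b$ and $W_{12}(2)\ge3X_1-2\ge h$, so that $\widehat\tau=1$. Hence
\[
\Pro_{1,2}(\widehat\tau=1\mid\tau>1)\ge(1-e^{-1/2})\,e^{-(h+2)/3},
\]
which exceeds that bound for large $h$.

\end{document}
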